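\documentclass[11pt,oneside,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\cyl}{\mathbb{A}}

\title{Converse KAM Theory for the Standard Non-Twist Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The breakup diagram of the standard non-twist map is usually obtained by iterating the map on a mesh of parameters $(a,b)$. In this paper we derive bounds on it that hold in the whole parameter plane and need no computer. There is no transport barrier of any shape if $ab^2\ge 3/2$, and no shearless curve if $ab^2\ge 6/7$. The resulting law $b\asymp a^{-1/2}$ for the last barrier has the optimal exponent. We also obtain a necessary and sufficient condition for a barrier in terms of periodic orbits, closed-form regions without a shearless curve that reach down to $b=0$, and an escape threshold less than half the known one. The proofs use reversibility in place of the twist condition.
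\\ \textbf{Keywords:} Symplectic Maps, Standard Non-Twist Map, Shearless Curve, Converse KAM Theory.
\end{abstract}

\section{Introduction}

An invariant curve that winds around the phase cylinder of a symplectic map confines the trajectories on each of its sides. KAM theory shows that such curves persist under small perturbations. \emph{Converse KAM theory} looks for parameters at which none is left.

For the standard map, Greene \cite{greene} located the transition numerically. Mather \cite{mather} proved that no curve survives beyond the value $4/3$ of the usual parameter, and MacKay and Percival \cite{mp} lowered this to $63/64$ with a computer. Boyland and Hall \cite{bh} characterized the absence of invariant curves of twist maps by badly ordered periodic orbits. These results rely on the twist condition, which by Birkhoff's theorem forces the curves to be graphs.

The standard non-twist map, introduced by del-Castillo-Negrete and Morrison \cite{dm}, is
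\begin{equation}\label{snm}
\begin{cases}
y_{n+1}=y_n-b\sin(2\pi x_n)\\
x_{n+1}=x_n+a(1-y_{n+1}^2)\qquad \mathrm{mod}\ 1.
\end{cases}
\end{equation}
Its invariant curves can fold into \emph{meanders} \cite{simo,wurm}, so the arguments above do not apply. Methods based on a foliation \cite{duignan} exclude only the curves transverse to it. The breakup diagram is therefore drawn with the indicator points of Shinohara and Aizawa \cite{sa97,sa98}. In the review of Souza, Grime and Caldas \cite{sgc}, for example, the shearless curve is declared broken when these points leave $|y|<10$ within $10^6$ iterations, for $0<a,b<1$.

The closest rigorous work is that of Capi\'nski, Gr\"oger, Passeggi and Tal \cite{cgpt}. They proved that an orbit going from $y<-M_{a,b}$ to $y>M_{a,b}$, where
\begin{equation}\label{Mab}
M_{a,b}=\max\Big\{2\sqrt{1+3/a}+|b|,\ \frac{2}{a|b|}\Big\},
\end{equation}
implies unbounded diffusion. With interval arithmetic they found such an orbit at $240\,359$ points of a $1000\times1000$ mesh in the unit square. Each point needs its own computation.

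Here we show that the \emph{symmetry lines} of the map can take the role that vertical lines have in Birkhoff's theorem, since every barrier cuts each of them only once. This yields an exact criterion for barriers (Theorem \ref{criterion}) and an ordering law for the indicator points (Theorem \ref{order}). From the same idea we obtain the bounds $ab^2<3/2$ for any barrier (Theorem \ref{barrier}) and $ab^2<6/7$ for the shearless curve (Theorem \ref{shearless}). To our knowledge, they are the first converse KAM bounds for (\ref{snm}) that cover all values of $a$ and curves of every shape.

Section 2 treats a general class of reversible maps. Section 3 is devoted to the non-twist map, first to even reconnection and then to the destruction of barriers and of the shearless curve. Section 4 draws the consequences for the parameter space.

\section{Reversible Symplectic Maps}

On the cylinder $\cyl=(\mathbb R/\mathbb Z)\times\mathbb R$, consider the map $F$ given by
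\[
y_{n+1}=y_n-f(x_n),\qquad x_{n+1}=x_n+g(y_{n+1}).
\]
We assume that $f$ is continuous, odd and $1$-periodic, and that $g$ is continuous with $|g(y)|\to\infty$ as $|y|\to\infty$. No monotonicity of $g$ is required. The map is \emph{reversible}: $F=R_1R_0$, with the involutions
\[
R_0(x,y)=(-x,\,y-f(x)),\qquad R_1(x,y)=(g(y)-x,\,y).
\]
In particular $R_iF=F^{-1}R_i$. The fixed sets of $R_0$ and $R_1$ are the \emph{symmetry lines}. Those of $R_0$ are $x=0$ and $x=1/2$. An orbit that meets them at two different times is periodic, since $R_0z=z$ and $R_0F^nz=F^nz$ give $F^nz=F^{-n}z$. We also write $S(x,y)=(x+\frac12,-y)$.

We say that $F$ has a \emph{transport barrier} if, for some $Y>0$, no orbit meets both $\{y>Y\}$ and $\{y<-Y\}$. Any compact invariant set separating the two ends of the cylinder provides one, whether or not it is a curve. The following construction goes back to Birkhoff \cite{birkhoff}.

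\begin{lemma}\label{domain}
If $F$ has a barrier, there is a connected open set $U\supset\{y>Y\}$, invariant under $R_0$, $R_1$ and $F$, whose complement $E$ is connected and contains $\{y<-Y\}$. If $F$ commutes with $S$, then $U\cap SU=\emptyset$.
\end{lemma}

\begin{proof}
Let $V_\pm=\bigcup_{n\in\mathbb Z}F^n\{\pm y>Y\}$. These sets are open, connected and disjoint. They are invariant under $F$ and $R_1$, because $R_1$ preserves $y$, and hence under $R_0$. Let $E$ be the component of $\cyl\setminus V_+$ that contains $V_-$, and let $U=\cyl\setminus E$. Then $E$ is closed and invariant under the three maps. Every component of $\cyl\setminus V_+$ meets $\overline{V_+}$, for otherwise it would be both open and closed. So $U$ is connected.

If $F$ commutes with $S$, then $SV_\pm=V_\mp$, and $SE$ is the component of $\cyl\setminus V_-$ that contains $V_+$. The connected set $U$ contains $V_+$ and misses $V_-$. Hence $U\subset SE=\cyl\setminus SU$.
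\end{proof}

The next lemma is our substitute for the graph property. It is related to the classical fact that a reflection of a disc fixes a single arc \cite{ck}.

\begin{lemma}\label{fold}
Let $U$ be as in Lemma \ref{domain}, and let $\Sigma$ be one of the strips $0\le x\le\frac12$ or $\frac12\le x\le1$.
\begin{enumerate}
\item[(i)] If a continuous graph over the base of $\Sigma$ lies in $U$, so does every point of $\Sigma$ above it.
\item[(ii)] There are $u_0,u_{1/2}\in\mathbb R$ such that, for $i\in\{0,\frac12\}$, $(i,y)\in U$ if and only if $y>u_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi_\Sigma:\cyl\to\Sigma$ be the identity on $\Sigma$ and $R_0$ on the other strip. It is continuous, because $R_0$ fixes the two edges pointwise. Since $E$ is invariant under $R_0$, the set $E\cap\Sigma=\pi_\Sigma(E)$ is connected. It contains all low points of $\Sigma$, and (i) follows.

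For (ii), take $z\in U$ on one edge and join it in $U$ to a point of the other edge. Applying $\pi_\Sigma$ gives a path $\gamma\subset U\cap\Sigma$ from $z$ to the other edge. A point above $z$ on its edge either lies on $\gamma$ or is separated by $\gamma$, within $\Sigma$, from the low points. In both cases it is not in $E$. So $U$ meets each edge in an open upper half-line.
\end{proof}

The existence of a barrier is thus decided by the periodic orbits on a single line.

\begin{theorem}\label{criterion}
The following are equivalent.
\begin{enumerate}
\item[(i)] $F$ has a transport barrier.
\item[(ii)] For some $u$, no orbit meets the line $x=0$ both in $y>u$ and in $y\le u$.
\item[(iii)] For some $Y$, no periodic orbit meets the line $x=0$ both in $y>Y$ and in $y<-Y$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma \ref{fold}(ii) shows that (i) implies (ii), with $u=u_0$. Clearly (ii) implies (iii).

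Assume (iii). Put $\ell_\pm=\{(0,y):\pm y\ge |Y|+1\}$ and $G_\pm=\ell_\pm\cup F\ell_\pm$. An orbit meeting both $\ell_+$ and $\ell_-$ would be periodic, so $F^nG_+\cap G_-=\emptyset$ for all $n$.

The curve $F\ell_\pm$ consists of the points $(g(y),y)$ and turns around the cylinder infinitely often. Hence $G_\pm$ is closed, connected and unbounded. Let $W_\pm$ be the union of $G_\pm$ with the bounded components of its complement. A point between two complete turns of $F\ell_\pm$ is enclosed by these turns and $\ell_\pm$. So $W_\pm\supset\{\pm y>Y'\}$ for some $Y'>0$.

The set $F^nG_+$ is connected, unbounded and disjoint from $G_-$, so it misses $W_-$. Then $W_-$, being connected and unbounded, lies in an unbounded component of $\cyl\setminus F^nG_+$. Therefore $F^nW_+\cap W_-=\emptyset$ for all $n$, which gives (i).
\end{proof}

\section{The Non-Twist Map}

Changing the signs of $x$ and $y$, we may assume $a,b>0$ in (\ref{snm}). As in \cite{sa98}, we use $\sqrt a\,y$ as the vertical coordinate. Throughout this section the map is
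\begin{equation}\label{scaled}
F:\quad y_{n+1}=y_n-\kappa\sin(2\pi x_n),\quad x_{n+1}=x_n+a-y_{n+1}^2,\qquad K:=\kappa^2=ab^2 .
\end{equation}
For fixed $K$, adding an integer to $a$ changes only the lift of $F$ to the plane. The symmetry $S$ commutes with $F$, $R_0$ and $R_1$. The four \emph{indicator points} are the fixed points of $SR_0$ and $SR_1$, namely
\[
z_1=\big(\tfrac14,\tfrac\kappa2\big),\qquad z_2=\big(\tfrac14+\tfrac a2,\,0\big),\qquad Sz_1,\qquad Sz_2 .
\]

A \emph{rotational curve} is an invariant Jordan curve that winds once around the cylinder. Its \emph{winding number} is $\omega=\lim(x_n-x_0)/n$, computed in the lift. By a \emph{shearless curve} we mean a rotational curve with irrational winding number that contains an indicator point. This is the curve tested in the breakup diagram. We assume neither that it is smooth nor that it is a graph.

\subsection{Even Reconnection}

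The symmetry of the shearless curve was studied in \cite{sa98,petrisor}. We include a proof that covers all Jordan curves.

\begin{lemma}\label{symmetric}
A shearless curve $\Gamma$ is invariant under $R_0$, $R_1$ and $S$, and contains all four indicator points.
\end{lemma}

\begin{proof}
We first show that any rotational curve $\Gamma'$ meeting $\Gamma$ equals $\Gamma$. The set $\Gamma\cap\Gamma'$ is invariant and has no periodic point, so it is infinite. If $\Gamma'\ne\Gamma$, each component $\gamma$ of $\Gamma'\setminus\Gamma$ is an arc with distinct endpoints on $\Gamma$. It cuts off a bounded disc $D_\gamma$ from one side of $\Gamma$. The discs $F^nD_\gamma=D_{F^n\gamma}$ have equal areas and lie in a bounded set, so $D_{F^n\gamma}$ meets $D_\gamma$ for some $n\ge1$. Discs of different components are either disjoint or nested with different areas. Hence $F^n\gamma=\gamma$, and the endpoints of $\gamma$ are periodic, a contradiction.

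Now $R_i\Gamma$ is a rotational curve, and it meets $\Gamma$ on a symmetry line. So $R_i\Gamma=\Gamma$. The rotational curve $S\Gamma=SR_i\Gamma$ contains the indicator point that lies on $\Gamma$, so $S\Gamma=\Gamma$. Finally, $SR_i$ reverses the orientation of $\Gamma$, and so both of its fixed points lie on $\Gamma$.
\end{proof}

For the lifted orbit $(x_n,y_n)$ of a point $z$, list the positions and their midpoints:
\[
X_{2n}(z)=x_n,\qquad X_{2n-1}(z)=\tfrac12(x_{n-1}+x_n).
\]
For $j\ge1$ define
\[
\alpha_j=2X_j(z_1)-\tfrac12,\qquad \beta_j=2X_{j-1}(z_2)-\tfrac12 .
\]
With $c=a-K/4$ and $C=\cos2\pi c$, two iterations of (\ref{scaled}) give
\begin{equation}\label{table}
\begin{aligned}
\alpha_1&=c, & \beta_1&=a,\\
\alpha_2&=2c, & \beta_2&=2c-\tfrac K2\cos2\pi a,\\
\alpha_3&=3c-K(C+C^2), & \beta_3&=3a-2K\cos^2\pi a=3c-K\big(\tfrac14+\cos2\pi a\big),\\
\alpha_4&=4c-2K(C+C^2),\quad & \beta_4&=\beta_3+a-K(\cos\pi a+\cos\pi\beta_3)^2 .
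\end{aligned}
\end{equation}

\begin{theorem}\label{order}
Suppose there is a shearless curve with winding number $\omega$. Then for every $j\ge1$ and every $h\in\mathbb Z+\frac12$, the numbers $\alpha_j-h$, $\beta_j-h$ and $j\omega-h$ are all positive or all negative.
\end{theorem}

\begin{proof}
Lift all maps to the plane by their formulas, so that $T=S^2$ is the translation $x\mapsto x+1$. By Lemma \ref{symmetric} they act on the lifted curve, which is a line. Order it so that $Tw\succ w$. The maps $F$ and $S$ commute with $T$ and are increasing. The maps $R_i$ satisfy $R_iT=T^{-1}R_i$ and are decreasing.

For $n\in\mathbb Z$, the decreasing map $T^nR_0$ has exactly one fixed point on the curve. Its fixed set in the plane is $\{X_0=n/2\}$. Hence $X_0(w)>n/2$ if and only if $w\succ T^nR_0w$. In the same way, $X_{-1}(w)>n/2$ if and only if $w\succ T^nR_1w=T^nFR_0w$. Taking $w=F^iz$, we get for every $j$
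\[
X_j(z)>n/2\iff F^jz\succ T^nR_0z ,
\]
and likewise with the inequalities reversed.

We have $R_0z_1=S^{-1}z_1$ and $R_0z_2=F^{-1}S^{-1}z_2$. Put $h=n-\frac12$ and $G=F^jS^{1-2n}$. Then $\alpha_j-h$ is positive or negative according as $Gz_1\succ z_1$ or $Gz_1\prec z_1$. The same holds for $\beta_j-h$ and $z_2$. Since $G^2=F^{2j}T^{1-2n}$, the rotation number of $G$ is $j\omega-h\neq0$. So $G$ moves every point of the curve in the direction given by the sign of $j\omega-h$.
\end{proof}

On the parameter curves $\alpha_j=h$ and $\beta_j=h$, an indicator point is periodic with winding number $2h/2j$. Such curves have been used to locate the collision and reconnection of even-period orbits \cite{sa98,wurm}. Both start from $a=h/j$ at $b=0$. Theorem \ref{order} shows that \emph{no shearless curve exists on them or between them, for any $b$}. For $j=1$, $h=\frac12$ and $b<2$, the excluded region is
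\begin{equation}\label{tongue}
\frac12\le a\le\frac{2}{4-b^2}.
\end{equation}
It contains the point $(0.505,0.28)$, at which the even reconnection pictured in \cite{sgc} shows no shearless curve.

\subsection{Barrier Destruction}

Other curves may survive where the shearless curve is absent \cite{fuchss}, so barriers need a separate argument. Suppose that $F$ has one, and let $U$ be given by Lemma \ref{domain}. We collect some facts valid for every $K>0$.

Since $U\cap SU=\emptyset$, we have $u_0+u_{1/2}\ge0$. Hence $u=\max(u_0,u_{1/2})\ge0$. Replace $a$ by the number $A\equiv a\pmod1$ with
\[
u^2-\tfrac12<A\le u^2+\tfrac12 ,
\]
and put $c=A-K/4$ and $C=\cos2\pi c$. Then $A>-\frac12$, and both lines $x=0$ and $x=\frac12$ lie in $U$ for $y\ge\sqrt{A+1/2}$. If $A\ge\frac12$, the points of these lines at height $\sqrt{A-1/2}\le u$ form an orbit of period two. One of them is outside $U$, so both are. Thus
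\begin{equation}\label{below}
(0,m)\notin U\quad\text{whenever }A\ge\tfrac12\text{ and } m\le\sqrt{A-1/2}.
\end{equation}

The image of the half-line $x=0$, $y\ge\sqrt{A+1/2}$ contains the graph $y=\sqrt{A+1-x}$ over $[0,\frac12]$. By Lemma \ref{fold}(i),
\begin{equation}\label{cap}
0\le x\le\tfrac12,\quad y\ge\sqrt{A+1-x}\quad\Longrightarrow\quad(x,y)\in U .
\end{equation}
The half-line on $x=\frac12$ gives in the same way the graph $y=\sqrt{A+3/2-x}$ over $[\frac12,1]$. Therefore
\begin{equation}\label{top}
\{y\ge\sqrt{A+1}\}\subset U .
\end{equation}
For $A>0$, consider the fixed point $P=(\frac12,\sqrt A)$. If $P\in U$, the half-line above $P$ lies in $U$, and its image improves (\ref{cap}):
\begin{equation}\label{cap2}
P\in U,\quad 0\le x\le\tfrac12,\quad y\ge\sqrt{A+1/2-x}\quad\Longrightarrow\quad(x,y)\in U .
\end{equation}

We now test these regions against points known to be outside $U$, using
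\[
F^{-1}(x,y)=(x',\,y+\kappa\sin2\pi x'),\qquad x'=x-A+y^2 .
\]
An indicator point $z\in U$ would give $Sz=R_iz\in U\cap SU$. So $U$ contains none of the points
\[
z_1,\qquad F^{-1}z_1=\big(\tfrac14-c,\ \kappa(\tfrac12+C)\big),\qquad F^{-1}z_2=\big(\tfrac14-\tfrac A2,\ \kappa\cos\pi A\big).
\]
Applying (\ref{cap}) to the first and the third gives
\begin{equation}\label{ind}
K<4A+3,\qquad\text{and}\qquad K\cos^2\pi A<\tfrac32A+\tfrac34\quad\text{if }A\le\tfrac12 .
\end{equation}

If $A\ge\frac14$ and $P\notin U$, then $(\frac12,\sqrt{A-1/4})\notin U$. Its preimage is $(\frac14,\sqrt{A-1/4}+\kappa)$, so (\ref{cap}) gives
\begin{equation}\label{out}
\kappa<\sqrt{A+3/4}-\sqrt{A-1/4}\le1\qquad(A\ge\tfrac14,\ P\notin U).
\end{equation}
If $A\ge\frac34$ and $P\in U$, apply (\ref{below}) and (\ref{cap2}) to the preimage $(\frac14,\sqrt{A-3/4}+\kappa)$ of $(0,\sqrt{A-3/4})$. The result is
\begin{equation}\label{far}
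\kappa<\sqrt{A+1/4}-\sqrt{A-3/4}\le1\qquad(A\ge\tfrac34).
\end{equation}
This also holds when $P\notin U$, because (\ref{out}) is then stronger.

\begin{theorem}\label{barrier}
If $ab^2\ge3/2$, the standard non-twist map has no transport barrier. For every $Y$, some periodic orbit meets the line $x=0$ both above $Y$ and below $-Y$.
\end{theorem}

\begin{proof}
By Theorem \ref{criterion} it suffices to prove the first statement. Suppose there is a barrier with $K\ge\frac32$. By (\ref{far}), $A<\frac34$.

\emph{Case 1: $A\le0$.} Put $\eta=A+\frac12$. By (\ref{ind}), $\frac18<\eta\le\frac12$ and $\sin^2\pi\eta<\eta$. But $\sin^2\pi\eta\ge8\eta^2\ge\eta$ on $[\frac18,\frac14]$, and $\sin^2\pi\eta\ge\frac12\ge\eta$ on $[\frac14,\frac12]$. This is a contradiction.

\emph{Case 2: $A>0$ and $P\notin U$.} By (\ref{out}), $A<\frac14$. If $A\le\frac16$, then (\ref{ind}) gives $\frac34K<1$. If $A>\frac16$, apply (\ref{cap}) to $F^{-1}(\frac12,0)=(\frac12-A,\ \kappa\sin2\pi A)\notin U$. This gives
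\[
\tfrac34K\le K\sin^2 2\pi A<2A+\tfrac12<1 .
\]
Both conclusions contradict $K\ge\frac32$.

\emph{Case 3: $A>0$ and $P\in U$.} Applied to $z_1$, (\ref{cap2}) gives $c>-\frac14$. If $c\le\frac14$, we can apply it to $F^{-1}z_1$ as well, and obtain
\[
K(C+C^2)<2c+\tfrac14 .
\]
This fails for $-\frac14<c\le-\frac18$, where the right side is not positive. It also fails for $-\frac18\le c\le0.195$, where $C\ge\cos(0.39\pi)>\frac13$ and the left side exceeds $\frac23$. Hence $c>0.195$, and $0.57<A<\frac34$.

For $0\le m\le\sqrt{A-1/2}$, the point $(0,m)$ is outside $U$ by (\ref{below}). Its first preimage is $(x,p)$, with
\[
x=1-A+m^2\in(\tfrac14,\tfrac12],\qquad p=m+\kappa\sin2\pi x\ge0 .
\]
Its second preimage is $(t,\ p+\kappa\sin2\pi t)$, with $t=x-A+p^2$.

At $m=\sqrt{A-1/2}$ we have $t=0$. At $m=0$ we have
\[
t=1-2A+K\sin^2 2\pi A\ge\tfrac18+\psi(A),\qquad \psi(A)=\tfrac32\sin^2 2\pi A-2A+\tfrac78 .
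\]
Here $\psi(0.57)>0$, because $\sin(0.14\pi)>0.425$. On $[0.57,\frac58]$ we have $\psi'=3\pi\sin4\pi A-2>0$, and on $[\frac58,\frac34]$ we have $\psi\ge\frac34-\frac32+\frac78>0$. So $\psi(A)>0$, and by continuity $t=\frac18$ for some $m$.

For this $m$, $p^2=A+\frac18-x\ge A-\frac38$. The height of the second preimage is therefore
\[
p+\frac{\kappa}{\sqrt2}\ \ge\ \sqrt{A-3/8}+\sqrt{3/4}\ \ge\ \sqrt{A+3/8}.
\]
By (\ref{cap2}) this point lies in $U$, a contradiction.
\end{proof}

\subsection{Shearless Curve Destruction}

For the shearless curve, the first four steps of Theorem \ref{order} give a smaller constant.

\begin{theorem}\label{shearless}
If $ab^2\ge6/7$, the standard non-twist map has no shearless curve.
\end{theorem}

\begin{proof}
Suppose there is one with $K\ge\frac67$. It is a barrier, so $K<\frac32$ by Theorem \ref{barrier}. Add an integer to $a$ so that $|\omega|<\frac12$. We use Theorem \ref{order} with the formulas (\ref{table}) throughout.

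From $j=1$ we get $-\frac12<c<a<\frac12$, so $a=c+K/4>-\frac27$. From $3\omega>-\frac32$ we get $\beta_3>-\frac32$, that is,
\begin{equation}\label{beta3}
K\cos^2\pi a<\tfrac32a+\tfrac34 .
\end{equation}
The function $\frac67\cos^2\pi a-\frac32a-\frac34$ is increasing on $[-\frac27,-\frac14]$ and concave on $[-\frac14,\frac1{20}]$. It is positive at $-\frac27$ and at $\frac1{20}$, since $\cos\frac{2\pi}7>0.623$ and $\cos\frac\pi{20}>0.987$. So (\ref{beta3}) forces $a>\frac1{20}$.

\emph{Case 1: $\omega<-\frac14$.} From $\alpha_2<-\frac12$ we get $c<-\frac14$. Thus $K>4a+1$ and $0<a<\frac18$. Then
\[
K\cos^2\pi a>0.85\,(4a+1)>\tfrac32a+\tfrac34,
\]
which contradicts (\ref{beta3}).

\emph{Case 2: $|\omega|<\frac14$.} Now $|c|<\frac14$, $|\beta_2|<\frac12$ and $\alpha_4>-\frac32$. The last inequality reads
\begin{equation}\label{alpha4}
K(C+C^2)<2c+\tfrac34 .
\end{equation}

Suppose first that $c\le0$, and put $\varepsilon=c+\frac14$. On $[0,\frac\pi2]$ we have $\sin s+\sin^2s\ge s-\frac{s^3}6+\frac{4s^2}{\pi^2}\ge s$. Hence $C+C^2\ge2\pi\varepsilon$, and (\ref{alpha4}) gives
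\[
\varepsilon<\frac1{8(\pi K-1)},\qquad a<\frac{K-1}4+\frac1{8(\pi K-1)} .
\]
The last expression is convex in $K$ and is less than $\frac16$ at $K=\frac67$ and at $K=\frac32$. So $0<a<\frac16$ and $\cos2\pi a>\frac12$. The inequality $\beta_2>-\frac12$ means $K\cos2\pi a<4\varepsilon$, and therefore $K(\pi K-1)<1$. This is false for $K\ge\frac67$.

Suppose next that $c>0$. If $c\le\frac18$, the left side of (\ref{alpha4}) is at least $\frac67\big(\frac1{\sqrt2}+\frac12\big)>1$ and the right side is at most $1$. So $c>\frac18$, which gives $\frac13<a<\frac12$ and $\cos2\pi a<-\frac12$. Then $\beta_3>\frac38+\frac K4>\frac12$. Hence $\alpha_3>\frac12$ too, and since $C>0$ this gives $c>\frac16$. But then $\beta_2>\frac13+\frac K4>\frac12$, a contradiction.

\emph{Case 3: $\omega>\frac14$.} From $\alpha_2>\frac12$ we get $c>\frac14$. The positive numbers $\gamma=c-\frac14$ and $\eta=\frac12-a$ satisfy $\gamma+\eta=(1-K)/4\le\frac1{28}$. In particular $K<1$.

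Since $-C=\sin2\pi\gamma\in(0,\,0.225)$, we have $-(C+C^2)<0.175$. Thus
\[
\alpha_4<1+\tfrac17+0.35<\tfrac32 .
\]
On the other hand, $\cos\pi a=\sin\pi\eta\in(0,\,0.113)$, and
\[
\tfrac32-\beta_3=3\eta+2K\sin^2\pi\eta\in(0,\,0.133).
\]
So $\cos\pi\beta_3\in(-0.42,\,0)$, and
\[
\beta_4>1.367+0.464-0.42^2>\tfrac32 .
\]
Thus $\alpha_4<\frac32<\beta_4$, which contradicts Theorem \ref{order}.
\end{proof}

\section{Parameter Space}

We return to the coordinates of (\ref{snm}). Let $b_c(a)$ be the supremum of the values $b>0$ for which there is a transport barrier.

\begin{corollary}\label{scaling}
The function $\sqrt a\,b_c(a)$ has period $1$, and there is $K_0>0$ such that
\[
\sqrt{K_0/a}\ \le\ b_c(a)\ \le\ \sqrt{3/(2a)}\qquad\text{for all }a>0 .
\]
Moreover, there is no barrier if $\frac45\le a\le1$ and $ab^2\ge\frac34$.
\end{corollary}

\begin{proof}
The periodicity follows from (\ref{scaled}), and the upper bound is Theorem \ref{barrier}. Moser's twist theorem \cite{moser} states that an exact symplectic map which is close enough in $C^\infty$ to an integrable twist map of an annulus has a rotational curve. It applies to (\ref{scaled}) on $1\le y\le2$ for small $\kappa$, uniformly in $a$ mod $1$ by compactness. This gives $K_0$.

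Now suppose there is a barrier with $\frac45\le a\le1$. Either $A=a-1\in[-\frac15,0]$ or $A\ge\frac45$. In the first case $\cos^2\pi A\ge1+2A$ by concavity, so (\ref{ind}) gives $K<\frac34$. In the second case (\ref{far}) gives $\kappa<\sqrt{1.05}-\sqrt{0.05}<0.81$, and again $K<\frac34$.
\end{proof}

The same inequalities tell us when the escape test used to draw the diagram is conclusive.

\begin{corollary}\label{threshold}
Let
\[
H_{a,b}=\sqrt{\frac7{4a}+\frac1{4a^2b^2}} .
\]
There is no transport barrier if some orbit meets both $y\ge H_{a,b}$ and $y\le-H_{a,b}$. The same holds if the orbit of an indicator point meets $|y|\ge H_{a,b}$.
\end{corollary}

\begin{proof}
Suppose there is a barrier. If $A>\frac34$, then (\ref{far}) gives $\kappa<1/(2\sqrt{A-3/4})$. So in all cases $A<\frac34+\frac1{4K}$. By (\ref{top}), after undoing the scaling, $U$ contains $\{y\ge H_{a,b}\}$ and $SU$ contains $\{y\le-H_{a,b}\}$. These two invariant sets are disjoint, and neither contains an indicator point.
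\end{proof}

The threshold (\ref{Mab}) satisfies $M_{a,b}^2\ge12/a$ and $M_{a,b}^2\ge4/(ab)^2$. Hence
\[
H_{a,b}^2\le\Big(\frac7{48}+\frac1{16}\Big)M_{a,b}^2,\qquad\text{so}\qquad H_{a,b}<0.46\,M_{a,b}
\]
for all parameters. We also have $H_{a,b}\le10$ when $a\ge1/25$ and $ab\ge1/15$. In that range, a true indicator orbit leaving the window $|y|<10$ of \cite{sgc} excludes every barrier, and not only the shearless curve.

Theorem \ref{order} reaches a different part of the diagram. The region (\ref{tongue}) alone occupies the area $(\ln3-1)/2\approx0.049$ of the unit square. It contains arbitrarily small values of $b$. There barriers exist by the proof of Corollary \ref{scaling}, so the absence of the shearless curve cannot be detected by diffusion.

The constants $3/2$ and $6/7$ are not optimal. The golden mean shearless curve is found numerically to break at $(a,b)\approx(0.686049,\,0.742493)$ \cite{dgm}, where $ab^2\approx0.378$. At that value of $a$, Theorem \ref{shearless} overestimates $b$ by a factor of about $1.5$. Inside the unit square, the computations of \cite{cgpt} exclude barriers at many mesh points that our closed-form regions do not reach.

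\section{Conclusion}

We showed that a transport barrier of a reversible map cuts the symmetry lines $x=0$ and $x=1/2$ only once, however much it folds elsewhere. This gives an exact criterion for barriers that needs no twist condition. For the standard non-twist map, it confines all barriers to $ab^2<3/2$ and fixes the order $a^{-1/2}$ of the critical perturbation. The ordering of the indicator orbits confines the shearless curve to $ab^2<6/7$ and removes it between the collision curves of every even period. The optimal values of the two constants remain open.

\end{document}
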